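\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Ds}{\mathcal D}
\newcommand{\Ns}{\mathcal N}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\eps}{\varepsilon}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Prop}[Lemma]{Proposition}

\begin{document}

\title[Nowhere-differentiability and modulus of continuity]{Nowhere-differentiability and exact modulus of continuity of the solution map of Euler equations on bounded spatial domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{35Q31, 35B30, 76B03}
\keywords{Nowhere-differentiability, modulus of continuity, solution map, Euler equations}

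\begin{abstract}
We study the time $T$ solution map of the incompressible Euler equations in $H^s$, $s>d/2+1$, on a torus or a smooth bounded domain of any dimension $d\ge2$. We show that it is nowhere locally uniformly continuous and nowhere Fr\'echet differentiable, even if the solution is observed only in a small ball. This settles the 3D case left open by Inci and Li. With values in $H^{s-\theta}$, the map has smoothness of order exactly $\theta$ near every datum. For $d=2,3$ we also determine its interior modulus of continuity at each individual datum. In particular, as a map into $H^s_{\rm loc}$ it is G\^ateaux differentiable at $u_0$ if and only if $u_0\in H^{s+1}_{\rm loc}$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{section_introduction}

An ideal incompressible fluid in a bounded spatial domain $S$ of dimension $d\ge2$, with velocity $u$ and pressure $p$, obeys
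\begin{equation}\label{euler}
u_t+(u\cdot\nabla)u=-\nabla p,\quad \dv u=0,\quad u\cdot\nu|_{\partial S}=0,\quad u(0)=u_0,
\end{equation}
where $\nu$ is the outer unit normal. Throughout, $S$ is either a flat torus $\T^d$ or a connected open subset of $\T^d$ with smooth boundary. This includes periodic channels and all smooth bounded domains of $\R^d$. Fix $T>0$ and a real number $s>d/2+1$. Let $H^s_\sigma$ be the space of divergence free $H^s$ fields on $S$ that are tangent to $\partial S$, and write $\|\cdot\|_r$ for the norm of $H^r(S)$. The data whose solution exists in $C([0,T];H^s_\sigma)$ form an open set $U_T\subseteq H^s_\sigma$, which is the whole space when $d=2$, and the solution map
\[
\Phi_T:U_T\to H^s_\sigma,\quad u_0\mapsto u(T)
\]
is continuous; see \cite{ebin_marsden,wolibner} and Section \ref{section_geometry}. We write $\Delta_hF(b)=F(b+h)-F(b)$, and $\Delta^m_h$ for the $m$-th power of this operator. Our first result is

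\begin{Th}\label{th_main}
Let $d\ge2$, and let $B$ be either $S$ or any open ball with closure in $S$.
\begin{enumerate}
\item[(i)] The map $\Phi_T:U_T\to H^s(B)$ is nowhere locally uniformly continuous and nowhere Fr\'echet differentiable. More generally, for each integer $0\le k\le s$, the map $\Phi_T:U_T\to H^{s-k}(B)$ is at no point $k+1$ times Fr\'echet differentiable.
\item[(ii)] Let $0\le\theta\le\lfloor s\rfloor$, and let $m\ge\max(\theta,1)$ be an integer. For every $u_0\in U_T$ and every sufficiently small ball $W\subseteq U_T$ centered at $u_0$, there are $c,C>0$ such that for all small $\delta>0$
\[
c\,\delta^\theta\le\sup_{\substack{b,\ b+mh\in W\\ \|h\|_s\le\delta}}\|\Delta_h^m\Phi_T(b)\|_{H^{s-\theta}(B)}\le C\delta^\theta .
\]
\item[(iii)] Let $\mu$ be any positive function with $\mu(\delta)\to0$ as $\delta\downarrow0$. For every $u_0$ in a residual subset of $U_T$, there is $h\in H^s_\sigma$ with
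\[
\limsup_{\delta\downarrow0}\frac{\|\Phi_T(u_0+\delta h)-\Phi_T(u_0)\|_{H^s(B)}}{\mu(\delta)}=\infty .
\]
\end{enumerate}
\end{Th}

By (iii), at a generic datum $\Phi_T$ is neither G\^ateaux differentiable nor H\"older continuous. The second result says what happens at each given datum.

\begin{Th}\label{th_pointwise}
Assume that $d\in\{2,3\}$ or that $S=\T^d$. Let $u_0\in U_T$, let $S_0\subseteq S$ be open and nonempty, and let $S_T$ be its image under the time $T$ flow map of the solution. For any positive function $\mu$, the following are equivalent as $\delta\downarrow0$.
\begin{enumerate}
\item[(a)] For every $\chi\in C_c^\infty(S_T)$,
\[
\sup_{\|h\|_s\le\delta}\big\|\chi\big(\Phi_T(u_0+h)-\Phi_T(u_0)\big)\big\|_s=O(\mu(\delta)).
\]
\item[(b)] For every $\chi\in C_c^\infty(S_0)$,
\[
\delta+\sup_{|y|\le\delta}\big\|\chi\big(u_0(\cdot+y)-u_0\big)\big\|_s=O(\mu(\delta)).
\]
\end{enumerate}
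\end{Th}

On the torus one may take $\chi=1$, and then the two left-hand sides are comparable for small $\delta$.

\begin{Cor}\label{cor}
Assume that $d\in\{2,3\}$ or that $S=\T^d$, and regard $\Phi_T$ as a map into $H^s_{\rm loc}(S)$. For $0<\alpha<1$, it is $\alpha$-H\"older at the point $u_0$ if and only if $u_0$ is locally in the Besov space $B^{s+\alpha}_{2,\infty}$ on $S$. It is Lipschitz at $u_0$ if and only if it is G\^ateaux differentiable at $u_0$, and this happens if and only if $u_0\in H^{s+1}_{\rm loc}(S)$.
\end{Cor}

Theorem \ref{th_pointwise} and Corollary \ref{cor} are interior statements. We do not characterize the pointwise modulus up to the wall, nor on domains with boundary when $d\ge4$.

In physical terms, these results measure the rough dependence on initial data discussed in \cite{Li17}. An initial error of size $\delta$ can displace the fluid by a distance of order $\delta$, and the worst resulting error in $H^s$ is that of shifting the datum by $\delta$. This sensitivity is carried along with the fluid particles. At smooth data errors are amplified by a bounded factor, and yet the linearized equations do not approximate them uniformly.

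Non-uniform dependence for \eqref{euler} on $\T^d$ and $\R^d$ was found by Himonas and Misio\l ek \cite{himonas}. On $\R^d$, Inci \cite{inci} proved nowhere-uniform continuity and nowhere-differentiability for $s>d/2+1$, and Bourgain and Li \cite{bourgain_li} treated non-uniform and nowhere-uniform continuity down to low regularity by localized Galilean boosts. Inci and Li \cite{inci_li} obtained the first sentence of Theorem \ref{th_main}(i) for $d=2$ and $B=S$, with the proof written on $\T^2$. They left the 3D case open, the obstacle being the deformation factor in the Cauchy formula for the vorticity. Nowhere-uniform continuity has recently been shown for the generalized SQG equations \cite{mvy} and, by Galilean boosts, for free-boundary MHD \cite{hao_yang}. Displacement of a fixed rough profile is also the mechanism behind the discontinuity of the solution map in H\"older spaces \cite{misiolek_yoneda}. We know of no earlier characterization like Theorem \ref{th_pointwise}.

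The proof runs as follows. As in \cite{inci,inci_li}, we use the smoothness of the Lagrangian solution map to move a concentrated pulse off its own support. We prescribe the pulse at time $T$ and solve backwards, a device also used by Hao and Yang \cite{hao_yang}. Two estimates make this quantitative: the backward solution changes at most in proportion to the size of the pulse (Lemma \ref{lemma_weak}), and testing against the pulse detects the displacement in all Sobolev norms at once. Theorem \ref{th_pointwise} needs more. A wall destroys Galilean invariance, and in 3D the differential of the exponential map need not even be Fredholm \cite{emp}. We show that nevertheless, at every datum and for every $T$, each interior particle can be displaced in every direction (Lemma \ref{lemma_onto}).

\section{A Lagrangian formulation of Euler equations}\label{section_geometry}

The framework is that of Arnold \cite{arnold} and Ebin and Marsden \cite{ebin_marsden}. Let $\Ds^s(\T^d)$ be the set of $C^1$ diffeomorphisms $\id+f$ with $f\in H^s(\T^d;\R^d)$. We regard them as maps of the covering space $\R^d$, so that their differences are vector fields. We use the following facts from \cite{composition,bruveris_vialard}.
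\begin{itemize}
\item $\Ds^s(\T^d)$ is open in $\id+H^s$ and is a topological group.
\item For $0\le r\le s$, composition $H^r\times\Ds^s(\T^d)\to H^r$ is continuous. Hence $f\mapsto f\circ\varphi$ is bounded on $H^r$, locally uniformly in $\varphi$.
\item The flow of a field in $C([0,T];H^s)$ is a $C^1$ curve in $\Ds^s(\T^d)$.
\end{itemize}
Let $\Ds^s$ consist of the restrictions to $\bar S$ of those elements that map $S$ onto $S$, with the topology of $H^s(S)$. Fix an extension operator $\Ext$, bounded from $H^r(S)$ to $H^r(\T^d)$ for all $r\ge0$. If $\tilde\varphi\in\Ds^s(\T^d)$ extends $\varphi\in\Ds^s$ and $\varphi'$ is close to $\varphi$, then $\tilde\varphi+\Ext(\varphi'-\varphi)\in\Ds^s(\T^d)$ extends $\varphi'$. So the continuity properties above pass to $\Ds^s$. We also use that $H^{s-1}$ is an algebra, and that
\begin{equation}\label{product}
\|fg\|_{s-i-j}\le C\|f\|_{s-i}\|g\|_{s-j},\quad i,j\ge0,\quad i+j\le s .
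\end{equation}
The Leray projector onto the orthogonal complement of $\nabla H^1(S)$ in $L^2$ is denoted by $P$.

For $b\in U_T$ let $\varphi^b$ be the flow of the solution with datum $b$. Put
\[
E(b)=\varphi^b(T),\quad V(b)=\varphi^b_t(T),\quad \Phi(b)=\Phi_T(b)=V(b)\circ E(b)^{-1}.
\]
The next proposition is due to Ebin and Marsden. We include a proof because we allow both a boundary and noninteger $s$.

\begin{Prop}\label{prop_smooth}
The set $U_T$ is open, and $b\mapsto\varphi^b-\id$ is smooth from $U_T$ to $C^1([0,T];H^s)$. Moreover, for $a\in U_T$ and all volume preserving $\gamma\in\Ds^s$ near $\id$,
\begin{multline}\label{relabel}
\|E(a)\circ\gamma-E(a)\|_s+\|V(a)\circ\gamma-V(a)\|_s\\
\le C\big(\|\gamma-\id\|_s+\|a\circ\gamma-a\|_s\big).
\end{multline}
\end{Prop}

\begin{proof}
Take $\varrho\in C^\infty(\T^d)$ with $\nabla\varrho=\nu$ on $\partial S$. If $S=\T^d$, omit all boundary terms. The pressure of a solution $u\in C([0,T];H^s_\sigma)$ satisfies $-\dv\nabla p=\tr((Du)^2)$ and $\partial_\nu p=D^2\varrho(u,u)$, so $\nabla p\in C([0,T];H^s)$. Let $\varphi=\varphi^a\circ\gamma$ and $A=D\varphi$. Then $w=\varphi_{tt}=-\nabla p\circ\varphi$ satisfies
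\begin{gather*}
Dw\,A^{-1}-(Dw\,A^{-1})^\top=0,\qquad \tr(Dw\,A^{-1})=\tr\big((D\varphi_t\,A^{-1})^2\big),\\
\nabla\varrho(\varphi)\cdot w=-D^2\varrho(\varphi)(\varphi_t,\varphi_t)\ \text{ on }\partial S,\qquad P(A^\top w)=0 .
\end{gather*}
Write this system as $L(\varphi)w=Q(\varphi,\varphi_t)$, where
\[
L(\varphi):H^s\to H^{s-1}\times H^{s-1}\times H^{s-1/2}(\partial S)\times L^2 .
\]
Both $L$ and $Q$ are smooth functions of $(\varphi,\varphi_t)\in(\id+H^s)\times H^s$ on the open set where $\det A>0$ on $\bar S$.

For $\varphi\in\Ds^s$, apply the elliptic div-curl estimate \cite[Ch.~5]{taylor}
\[
\|z\|_s\le C\big(\|Dz-Dz^\top\|_{s-1}+\|\dv z\|_{s-1}+\|z\cdot\nu\|_{H^{s-1/2}(\partial S)}+\|z\|_0\big)
\]
to $z=w\circ\varphi^{-1}$. This gives $\|w\|_s\le C(\|L(\varphi)w\|+\|w\|_0)$ for all $w\in H^s$. If $L(\varphi)w=0$, then $z$ is a divergence free gradient tangent to $\partial S$, so $z=0$. By Rellich's theorem $L(\varphi)$ is bounded below. Hence $F=(L^*L)^{-1}L^*Q$ is smooth on an open neighborhood of $\Ds^s\times H^s$, and $\varphi^a\circ\gamma$ solves
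\begin{equation}\label{ode}
\varphi_{tt}=F(\varphi,\varphi_t),\quad (\varphi,\varphi_t)(0)=(\gamma,a\circ\gamma).
\end{equation}
Solutions of a smooth ODE depend smoothly on their initial values. This proves all assertions except the openness of $U_T$.

For $b\in H^s_\sigma$ near $a$, the ODE with initial value $(\id,b)$ has a solution $\varphi$ on $[0,T]$ that is close to $\varphi^a$. If $b$ is smooth, \eqref{euler} has a smooth solution that persists as long as its $C^1$ norm stays bounded \cite[Ch.~17, \S\S2--3]{taylor}. Its flow agrees with $\varphi$, and $\varphi_t$ and $D\varphi_t(D\varphi)^{-1}$ are bounded, so $b\in U_T$. A general $b$ is a limit of smooth $b_n\in H^s_\sigma$. Then $\varphi(t)$ extends to an element of $\Ds^s(\T^d)$, being close to $\varphi^a(t)$, and maps $\bar S$ onto $\bar S$, being the limit of $\varphi^{b_n}(t)$. So $\varphi(t)\in\Ds^s$, and the solutions with data $b_n$ converge in $C([0,T];H^s_\sigma)$ to $\varphi_t\circ\varphi^{-1}$. Thus $b\in U_T$.
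\end{proof}

If $u$ is a solution, so is $-u(T-t)$. Therefore $\Phi$ is a homeomorphism of $U_T$ onto $-U_T$, and
\begin{equation}\label{reversal}
\Phi^{-1}(v)=-\Phi(-v),\qquad E(-\Phi(a))=E(a)^{-1}.
\end{equation}
We denote by $W_R(a)$ the open ball of radius $R$ around $a$ in $H^s_\sigma$. The first lemma says that, up to a Lipschitz error, a change of the datum only displaces the solution.

\begin{Lemma}\label{lemma_shift}
For $a\in U_T$ there are $R,C>0$ such that for $b,b'\in W_R(a)$ and $\psi=E(b)\circ E(b')^{-1}$,
\[
\|\psi-\id\|_s+\|\Phi(b')-\Phi(b)\circ\psi\|_s\le C\|b-b'\|_s .
\]
\end{Lemma}

\begin{proof}
The two differences are $(E(b)-E(b'))\circ E(b')^{-1}$ and $(V(b')-V(b))\circ E(b')^{-1}$, and $E,V$ are locally Lipschitz.
\end{proof}

The map $\Phi$ need not be Lipschitz at $a$, but it behaves as if it were on perturbations of high frequency.

\begin{Lemma}\label{lemma_weak}
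For $a\in U_T$ there are $\rho_0,C>0$ such that, if $q_n\in H^s_\sigma$, $\|q_n\|_s\le\rho\le\rho_0$ and $\|q_n\|_0\to0$, then
\[
\limsup_{n\to\infty}\|\Phi(a+q_n)-\Phi(a)\|_s\le C\rho .
\]
The same holds for $\Phi^{-1}$ at $\Phi(a)$.
\end{Lemma}

\begin{proof}
Let $u_n,u$ be the solutions with data $a+q_n$, $a$, and let $\varphi_n,\varphi$ be their flows. The energy estimate gives $\|u_n(t)-u(t)\|_0\le C\|q_n\|_0$. Since the flows preserve volume,
\[
\|\partial_t(\varphi_n-\varphi)\|_0\le\|u_n-u\|_0+C\|\varphi_n-\varphi\|_0 .
\]
So $\psi_n=E(a)\circ E(a+q_n)^{-1}$ tends to $\id$ in $L^2$, while $\|\psi_n-\id\|_s\le C\rho$. If $\rho_0$ is small, composition with $\psi_n$ is uniformly bounded on $H^{s-1}$ and on $H^s$. For smooth $f$, the sequence $f\circ\psi_n$ is bounded in $H^s$ and tends to $f$ in $L^2$, hence in $H^{s-1}$. By density, $f\circ\psi_n\to f$ in $H^{s-1}$ for every $f\in H^{s-1}$. With $v=\Phi(a)$, the identity
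\[
D(v\circ\psi_n-v)=(Dv\circ\psi_n-Dv)+(Dv\circ\psi_n)(D\psi_n-I)
\]
now gives $\|v\circ\psi_n-v\|_s\le o(1)+C\rho$. Lemma \ref{lemma_shift} yields the first claim, and \eqref{reversal} the second.
\end{proof}

\section{Nowhere-uniform continuity of the solution map}\label{section_nonuniform}

Fix $B$ as in Theorem \ref{th_main}. For $a\in U_T$ and $h\in H^s_\sigma$, the infinitesimal displacement of the fluid at time $T$ is the $H^s$ field
\[
X_ah=\big(d_aE(h)\big)\circ E(a)^{-1}.
\]
All the lower bounds in Theorem \ref{th_main} come from the following statement.

\begin{Prop}\label{prop_pulse}
Let $a\in U_T$. There exists $h\in H^s_\sigma$ such that $X_ah$ does not vanish identically on $B$. For every such $h$ there are $c,R_0>0$ with the following property. If $0<R<R_0$ and $m\ge1$, then for every sufficiently small $\delta>0$ there is $a_\delta\in W_{R/2}(a)$ with
\begin{equation}\label{linear_estimate}
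\|\Delta^m_{\delta h}\Phi(a_\delta)\|_{H^{s-\theta}(B)}\ge cR\,\delta^\theta,\quad 0\le\theta\le s .
\end{equation}
\end{Prop}

We first prove a lemma on the displacement of a single particle. Equation \eqref{jacobi} below is the form of the Jacobi equation used in \cite{emp}. The idea of localizing it along one particle path is taken from Preston's work on conjugate points \cite{preston}.

\begin{Lemma}\label{lemma_onto}
Let $a\in U_T$, $x_0\in S$ and $\Omega=Da-Da^\top$. Assume that $S=\T^d$, or that $\Omega(x_0)$ has rank at most $2$, which is automatic for $d\le3$. Then the map
\[
H^s_\sigma\to\R^d,\quad h\mapsto\big(d_aE(h)\big)(x_0)
\]
is onto.
\end{Lemma}

\begin{proof}
On the torus, $E(a+e)=E(a)+Te$ for constant vectors $e$. In the other case, suppose that $e\in\R^d$ is orthogonal to the range. We show that $e=0$.

\emph{Step 1: the linearized equation.} Let $\varphi=\varphi^a$ and $A=D\varphi$. Since $A^\top A_{tt}=-A^\top(D^2p\circ\varphi)A$ is symmetric, $A^\top A_t-A_t^\top A$ is constant in time. Thus
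\begin{equation}\label{cauchy}
\Omega=A^\top A_t-A_t^\top A=A^\top\big((Du-Du^\top)\circ\varphi\big)A .
\end{equation}
Also $\partial_t(A^\top\varphi_t)=\nabla(\frac12|\varphi_t|^2-p\circ\varphi)$, so $P(A^\top\varphi_t)=a$. Differentiate this identity with respect to the datum in the direction $h$, and let $J(t)$ be the derivative of $\varphi(t)$. Using $DJ^\top\varphi_t=\nabla(J\cdot\varphi_t)-A_t^\top J$, we get $P(A^\top J_t-A_t^\top J)=h$. For $Y=A^{-1}J$ this reads
\begin{equation}\label{jacobi}
P(A^\top A\,Y_t+\Omega Y)=h,\quad Y(0)=0 .
\end{equation}
Differentiating $\int_Sf\circ\varphi=\int_Sf$ in the same way gives $\int_S\nabla(f\circ\varphi)\cdot Y=0$ for smooth $f$. The functions $f\circ\varphi$ are dense in $H^1(S)$, so $PY=Y$. We may therefore pair \eqref{jacobi} with $Y_t$, and obtain $\|Y_t\|_0\le C(\|h\|_0+\|Y\|_0)$. By Gronwall's inequality and Proposition \ref{prop_smooth},
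\begin{equation}\label{two_bounds}
\|Y(t)\|_0+\|Y_t(t)\|_0\le C\|h\|_0,\qquad\|J(T)\|_s\le C\|h\|_s .
\end{equation}

\emph{Step 2: concentration at $x_0$.} Let $g\in C_c^\infty(\R^d;\R^d)$ be divergence free. For small $\eps$, let $J_\eps,Y_\eps$ correspond to $h_\eps(x)=g((x-x_0)/\eps)$. Fix a ball of radius $r$ around $x_0$ with closure in $S$. Put $Z_\eps(t,z)=Y_\eps(t,x_0+\eps z)$ for $|z|<r/\eps$, and $Z_\eps=0$ elsewhere. By \eqref{two_bounds}, $Z_\eps$ is bounded in $H^1(0,T;L^2(\R^d))$. Let $Z$ be a weak limit along a sequence $\eps\to0$. Then $Z(0)=0$ and $\dv Z=0$. Testing \eqref{jacobi} with rescaled divergence free fields of compact support, we find
\[
P_{\R^d}\big(G(t)Z_t+\Omega_0Z\big)=g,\quad G(t)=(A^\top A)(t,x_0),\quad\Omega_0=\Omega(x_0),
\]
where $P_{\R^d}$ is the Leray projector of $\R^d$. Let $\Pi_\xi$ be the orthogonal projection onto $\xi^\perp$. Taking Fourier transforms, $\hat Z(t,\xi)=M(t,\xi)\hat g(\xi)$, where $M(t,\xi):\xi^\perp\to\xi^\perp$ solves
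\begin{equation}\label{symbol}
\Pi_\xi G(t)M_t+\Pi_\xi\Omega_0M=I,\quad M(0,\xi)=0 .
\end{equation}
The operator $\Pi_\xi G(t)$ is positive definite on $\xi^\perp$. So $M$ is well defined, continuous for $\xi\ne0$ and homogeneous of degree zero in $\xi$. In particular $Z(T,\cdot)$ is continuous.

By \eqref{two_bounds}, $\|J_\eps(T)\|_0\le C\eps^{d/2}$ and $\|J_\eps(T)\|_s\le C\eps^{d/2-s}$. Hence $J_\eps(T,x_0+\eps z)$ is bounded in $H^s(\{|z|<1\})$. Along a subsequence it converges uniformly there, and then $Z_\eps(T,\cdot)$ converges uniformly as well, necessarily to $Z(T,\cdot)$. Put $e'=A(T,x_0)^\top e$. Since $e\cdot J_\eps(T,x_0)=0$, we get $e'\cdot Z(T,0)=0$, that is,
\[
\int_{\R^d}e'\cdot M(T,\xi)\hat g(\xi)\,d\xi=0 .
\]
Take $g=N\nabla f$, with $N$ a skew-symmetric matrix and $f\in C_c^\infty(\R^d)$ arbitrary. Then the function $e'\cdot M(T,\xi)N\xi$ vanishes as a tempered distribution, hence at every $\xi\neq0$. The vectors $N\xi$ fill $\xi^\perp$. Therefore $e'$ is orthogonal to the range of $M(T,\xi)$ for every $\xi\ne0$.

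\emph{Step 3: two good frequencies.} By the rank assumption, $\Omega_0$ is a multiple of $\xi_1\xi_2^\top-\xi_2\xi_1^\top$ for some orthonormal $\xi_1,\xi_2$. For $\xi\in\{\xi_1,\xi_2\}$ we have $\Pi_\xi\Omega_0\Pi_\xi=0$, so \eqref{symbol} gives
\[
M(T,\xi)=\int_0^T\big(\Pi_\xi G(t)|_{\xi^\perp}\big)^{-1}dt .
\]
This operator is positive definite, and its range is $\xi^\perp$. Thus $e'$ is orthogonal to $\xi_1^\perp+\xi_2^\perp=\R^d$, and $e=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_pulse}]
Let $v=\Phi(a)$. The scaling $\lambda u(\lambda t)$ shows that $E(\lambda a)=\varphi^a(\lambda T)$ for $0\le\lambda\le1$, whence $X_aa=Tv$. So $h=a$ will do unless $v=0$ on $B$. In that case $\Omega=0$ on $E(a)^{-1}(B)$ by \eqref{cauchy}, and Lemma \ref{lemma_onto} provides $h$.

Now fix any $h$ and $x_*\in B$ with $e_*=(X_ah)(x_*)\ne0$. Choose $R_0,r_0>0$ so that Lemma \ref{lemma_shift} holds on $W_{R_0}(a)$ and
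\begin{equation}\label{drift}
\big|\big(d_{b'}E(h)\big)\big(E(b)^{-1}(x)\big)-e_*\big|\le|e_*|/2
\end{equation}
for all $b,b'\in W_{R_0}(a)$ and $|x-x_*|<r_0$.

We construct the pulse. Fix an integer $n>s$ and a divergence free field $\zeta_0\in C_c^\infty(\{|z|<1\})$ such that $\zeta=\partial_1^n\zeta_0$ has $L^2$ norm one. Put
\[
\zeta_\eps(x)=\eps^{-d/2}\zeta\Big(\frac{x-x_*}\eps\Big),\qquad\eps=\frac{|e_*|\delta}4 .
\]
By scaling and interpolation, $\|\zeta_\eps\|_{H^r(\T^d)}\le C\eps^{-r}$ for $|r|\le n$. Inserting a fixed cutoff that is supported in $B$ and equal to one near $x_*$, we obtain for the $L^2$ pairing
\begin{equation}\label{test}
|\langle f,\zeta_\eps\rangle|\le C\eps^r\|f\|_{H^r(B)},\quad0\le r\le n .
\end{equation}
Approximating $v$ in $H^s$ by smooth fields, and using \eqref{test} with $r=s$ and $r=n$, we see that $\langle v,\zeta_\eps\rangle=o(\eps^s)$. Define
\[
q_\delta=c_1R\,\eps^s\zeta_\eps,\qquad a_\delta=\Phi^{-1}(v+q_\delta).
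\]
We have $\|q_\delta\|_s\le Cc_1R$ and $\|q_\delta\|_0\to0$. By Lemma \ref{lemma_weak} we can fix $c_1>0$, independent of $R<R_0$, so that $a_\delta$ is defined and lies in $W_{R/2}(a)$ for small $\delta$.

For $1\le j\le m$ and small $\delta$, let $\psi_j=E(a_\delta)\circ E(a_\delta+j\delta h)^{-1}$. Then
\[
\psi_j^{-1}(x)-x=\int_0^{j\delta}\big(d_{a_\delta+\tau h}E(h)\big)\big(E(a_\delta)^{-1}(x)\big)\,d\tau .
\]
For $|x-x_*|<\eps$, the length of this vector lies between $2\eps$ and $6m\eps$ by \eqref{drift}. So $\psi_j^{-1}$ moves the ball $\{|x-x_*|<\eps\}$ off itself, and $q_\delta\circ\psi_j$ and $\zeta_\eps$ have disjoint supports. By Lemma \ref{lemma_shift}, $\psi_j\to\id$ in $H^s$ as $\delta\to0$, and in $H^s$
\[
\Phi(a_\delta+j\delta h)=(v+q_\delta)\circ\psi_j+O(\delta)=v+q_\delta\circ\psi_j+o(1).
\]
Consequently
\[
\langle\Phi(a_\delta+j\delta h),\zeta_\eps\rangle=o(\eps^s)\quad(1\le j\le m),
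\]
whereas $\langle\Phi(a_\delta),\zeta_\eps\rangle=c_1R\eps^s+o(\eps^s)$. Hence for small $\delta$
\[
|\langle\Delta^m_{\delta h}\Phi(a_\delta),\zeta_\eps\rangle|\ge\tfrac12c_1R\,\eps^s ,
\]
and \eqref{test} with $r=s-\theta$ gives \eqref{linear_estimate}.
\end{proof}

The case $m=1$, $\theta=0$ shows that $\Phi:U_T\to H^s(B)$ is nowhere locally uniformly continuous.

\begin{proof}[Proof of Theorem \ref{th_main}(ii)]
The lower bound follows from \eqref{linear_estimate} with $\|h\|_s=1$. The upper bound is the usual loss of derivatives under composition. Take $W$ so small that $E$, $V$ and their derivatives of order at most $\lfloor s\rfloor$ are bounded on $W$, and that composition with $E(b)^{-1}$ is bounded on $H^s$ uniformly for $b\in W$. Let $\|h\|_s=1$ and $E_\tau=E(b+\tau h)$, where $b+\tau h\in W$. For a smooth curve $f_\tau$ in $H^s$ put $f^\flat_\tau=f_\tau\circ E_\tau^{-1}$. The chain rule gives
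\begin{equation}\label{chain}
\partial_\tau f^\flat_\tau=(\partial_\tau f_\tau)^\flat-D(f^\flat_\tau)\,(\partial_\tau E_\tau)^\flat .
\end{equation}
We claim that every such $f^\flat$ is a $C^j$ curve in $H^{s-j}$ for each integer $0\le j\le s$. This is clear for $j=0$. Suppose it holds up to $j$, with $j+1\le s$. Then $j$ derivatives of the last term in \eqref{chain} produce products of factors in $H^{s-1-i}$ and $H^{s-j+i}$, $0\le i\le j$. These lie in $H^{s-j-1}$ by \eqref{product}, which proves the claim.

For $f_\tau=V(b+\tau h)$, this induction bounds $\|\partial_\tau^j\Phi(b+\tau h)\|_{s-j}$ uniformly in $b,h,\tau$. With $k=\lceil\theta\rceil\le\min(m,s)$ we get
\[
\|\Delta^m_{\delta h}\Phi(b)\|_s\le C,\qquad\|\Delta^m_{\delta h}\Phi(b)\|_{s-k}\le C\delta^k ,
\]
and interpolation gives the upper bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th_main}(iii)]
The sets $U(h)=\{a\in U_T:X_ah\not\equiv0\text{ on }B\}$ are open, and they cover $U_T$ by Proposition \ref{prop_pulse}. By separability, countably many sets $U(h_i)$ already cover $U_T$. Let $K_{i,n}$ be the set of $a\in U(h_i)$ such that
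\[
\|\Phi(a+\delta h_i)-\Phi(a)\|_{H^s(B)}\le n\mu(\delta)
\]
whenever $0<\delta<1/n$ and $a+\delta h_i\in U_T$. This set is closed in $U(h_i)$. It has no interior, by \eqref{linear_estimate} with $m=1$ and $\theta=0$. Hence $\bigcup_{i,n}K_{i,n}$ is meager, and every $u_0\in U_T$ outside it has the stated property.
\end{proof}

\section{Nowhere-differentiability of the solution map}\label{section_diff}

As in \cite{inci,inci_li}, we exploit that the right-hand side of \eqref{linear_estimate} is linear in $R$.

\begin{Prop}\label{prop_diff}
For each integer $0\le k\le s$, the map $\Phi:U_T\to H^{s-k}(B)$ is at no point $k+1$ times Fr\'echet differentiable.
\end{Prop}

\begin{proof}
Suppose that $d^k\Phi$ exists near $a$ and is Fr\'echet differentiable at $a$, where $d^0\Phi=\Phi$. Take $h$, $c$, $R_0$ from Proposition \ref{prop_pulse}, with $\|h\|_s=1$. Choose $R<R_0$ so small that the remainder in the first order expansion of $d^k\Phi$ at $a$ has norm at most $cR/4$ on $W_R(a)$. Then
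\[
\|d^k_{b+\delta h}\Phi-d^k_b\Phi\|\le C\delta+cR/2\quad\text{for }b,\ b+\delta h\in W_R(a).
\]
Applying the mean value inequality $k$ times, we get for small $\delta$
\[
\|\Delta^{k+1}_{\delta h}\Phi(a_\delta)\|_{H^{s-k}(B)}\le\delta^k(C\delta+cR/2).
\]
As $\delta\to0$, this contradicts \eqref{linear_estimate} with $m=k+1$ and $\theta=k$.
\end{proof}

Theorem \ref{th_main} is now proved.

\section{Pointwise modulus of continuity of the solution map}\label{section_pointwise}

In this section $d\le3$ or $S=\T^d$, and we write $a=u_0$, $v=\Phi(a)$. Both conditions of Theorem \ref{th_pointwise} imply $\delta=O(\mu(\delta))$. For (b) this is obvious. For (a), take a ball $B$ with closure in $S_T$. By Proposition \ref{prop_pulse}, for each small $R$ the ball $W_R(a)$ contains two points whose images are at least $cR$ apart in $H^s(B)$, and one of these images is at least $cR/2$ away from $v$. So we assume from now on that $\delta=O(\mu(\delta))$.

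For an open set $S'\subseteq\T^d$, let $\Ns(S')$ be the class of $f\in H^{s-1}$ such that for every $\chi\in C_c^\infty(S')$ there are $g_\delta\in H^s$ with
\begin{equation}\label{class}
\|\chi f-g_\delta\|_{s-1}+\delta\|g_\delta\|_s=O(\mu(\delta)).
\end{equation}
By a partition of unity, membership is a local property. Functions on $S$ and elements of $\Ds^s$ are extended to $\T^d$ as in Section \ref{section_geometry}, so it suffices to state the next lemma on the torus.

\begin{Lemma}\label{lemma_class}
Let $f\in H^{s-1}(\T^d)$.
\begin{enumerate}
\item[(i)] If $f\in\Ns(S')$ and $\varphi\in\Ds^s(\T^d)$, then $f\circ\varphi^{-1}\in\Ns(\varphi(S'))$.
\item[(ii)] If $f\in\Ns(S')$, $\chi\in C_c^\infty(S')$ and $C_0>0$, then $\|\chi(f\circ\eta-f)\|_{s-1}=O(\mu(\delta))$ uniformly for $\|\eta-\id\|_s\le C_0\delta$.
\item[(iii)] Let $y\mapsto\eta_y$ be a smooth map from a neighborhood of $0\in\R^d$ to $\Ds^s(\T^d)$, with $\eta_0=\id$ and with $\partial_y\eta_y(x_*)|_{y=0}$ invertible. If
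\[
\sup_{|y|\le\delta}\|\chi(f\circ\eta_y-f)\|_{s-1}=O(\mu(\delta))
\]
for some smooth $\chi$ equal to one near $x_*$, then $f\in\Ns(S')$ for a neighborhood $S'$ of $x_*$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) Given $\chi\in C_c^\infty(\varphi(S'))$, take $\chi_1\in C_c^\infty(S')$ equal to one on $\varphi^{-1}(\supp\chi)$. The operator $g\mapsto\chi\,(g\circ\varphi^{-1})$ is bounded on $H^{s-1}$ and on $H^s$, and it sends $\chi_1f$ to $\chi\,(f\circ\varphi^{-1})$.

(ii) For small $\delta$ we may replace $f$ by $\chi_1f$, where $\chi_1\in C_c^\infty(S')$ equals one near $\supp\chi$. Split $\chi_1f=(\chi_1f-g_\delta)+g_\delta$ as in \eqref{class}. The first part contributes $O(\mu(\delta))$. For the second, the formula
\begin{equation}\label{ftc}
g\circ\eta-g=\Big(\int_0^1Dg\circ\big(\id+\lambda(\eta-\id)\big)\,d\lambda\Big)(\eta-\id)
\end{equation}
gives $\|g_\delta\circ\eta-g_\delta\|_{s-1}\le C\delta\|g_\delta\|_s=O(\mu(\delta))$.

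(iii) We may assume that $f$ is scalar. Choose a closed ball around $x_*$ on which $\chi=1$ and on which $\partial_y\eta_y$ is invertible for all small $y$. Let $\chi_0$ be a cutoff supported inside this ball and equal to one near $x_*$. Let $\kappa_\delta(y)$ be a standard mollifier supported in $|y|\le\delta$, and put
\[
f_y=\chi(f\circ\eta_y-f),\qquad g_\delta=\chi_0\int\kappa_\delta(y)\,f\circ\eta_y\,dy .
\]
Then $\|g_\delta-\chi_0f\|_{s-1}=O(\mu(\delta))$. The matrix $\Lambda_y=\chi_0(\partial_y\eta_y)^{-1}D\eta_y$ is a smooth function of $y$ with values in $H^{s-1}$. Since $f\in H^1$, the chain rule in $x$ and in $y$ gives $\chi_0D(f\circ\eta_y)=(\partial_yf_y)\Lambda_y$ in $L^2$. Integrating by parts in $y$,
\[
\partial_jg_\delta=(\partial_j\chi_0)\int\kappa_\delta\,f\circ\eta_y\,dy-\sum_i\int f_y\,\partial_{y_i}\big(\kappa_\delta\,(\Lambda_y)_{ij}\big)\,dy .
\]
As $H^{s-1}$ is an algebra, $\|g_\delta\|_s\le C+C\mu(\delta)/\delta$. So \eqref{class} holds for $\chi_0$, and hence for every cutoff supported where $\chi_0=1$.
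\end{proof}

To pass between $H^s$ and $H^{s-1}$, let $f\in H^s$ and $\|\eta-\id\|_s\le C_0\delta$. By \eqref{ftc} and the chain rule, both $f\circ\eta-f$ and $D(f\circ\eta)-Df\circ\eta$ are $O(\delta)$ in $H^{s-1}$. Therefore, uniformly over any family of such $\eta$,
\begin{equation}\label{step_down}
\|\chi(f\circ\eta-f)\|_s=O(\mu)\iff\|\chi(Df\circ\eta-Df)\|_{s-1}=O(\mu).
\end{equation}

The next lemma is a local and quantitative form of the relabeling argument by which Ebin and Marsden \cite{ebin_marsden} propagate regularity.

\begin{Lemma}\label{lemma_transport}
$Da\in\Ns(S_0)$ if and only if $Dv\in\Ns(S_T)$.
\end{Lemma}

\begin{proof}
By \eqref{reversal} it suffices to prove one implication. Let $Da\in\Ns(S_0)$ and $x_0\in S_0$. Choose divergence free fields $w_1,\dots,w_d\in C_c^\infty(S_0)$ that equal the coordinate vectors $e_1,\dots,e_d$ near $x_0$. For instance, take $w_i=\partial_j(\chi x_j)e_i-\partial_i(\chi x_j)e_j$ with some $j\ne i$ and a cutoff $\chi$ near $x_0$. Let $\gamma_y$ be the time one flow of $\sum_iy_iw_i$. It preserves volume and is the identity outside a fixed compact subset of $S_0$. For small $y$ it is the translation by $y$ near $x_0$.

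For $|y|\le\delta$, Lemma \ref{lemma_class}(ii) and \eqref{step_down} give $\|a\circ\gamma_y-a\|_s=O(\mu(\delta))$. By \eqref{relabel}, the pair $(E(a)\circ\gamma_y,V(a)\circ\gamma_y)$ is within $O(\mu(\delta))$ of $(E(a),V(a))$ in $H^s$, and it tends to this pair as $y\to0$. The map $(\varphi,w)\mapsto Dw\,(D\varphi)^{-1}$ is locally Lipschitz into $H^{s-1}$. It sends the two pairs to $f\circ\gamma_y$ and $f$, where $f=Dv\circ E(a)$. Hence
\[
\sup_{|y|\le\delta}\|f\circ\gamma_y-f\|_{s-1}=O(\mu(\delta)).
\]
Since $x_0$ was arbitrary, Lemma \ref{lemma_class}(iii) gives $f\in\Ns(S_0)$. Part (i) of that lemma gives $Dv\in\Ns(S_T)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th_pointwise}]
Apply \eqref{step_down} and Lemma \ref{lemma_class}(ii), (iii) to translations. This shows that (b) is equivalent to $Da\in\Ns(S_0)$. By Lemma \ref{lemma_transport}, it remains to show that (a) is equivalent to $Dv\in\Ns(S_T)$.

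Let $Dv\in\Ns(S_T)$ and $\|h\|_s\le\delta$. By Lemma \ref{lemma_shift}, $\Phi(a+h)-v=v\circ\psi-v+O(\delta)$ in $H^s$, with $\|\psi-\id\|_s\le C\delta$. Lemma \ref{lemma_class}(ii) and \eqref{step_down} give (a).

Conversely, assume (a) and let $x_*\in S_T$. By Lemma \ref{lemma_onto} there are $h_1,\dots,h_d$ such that the vectors $(X_ah_i)(x_*)$ form a basis of $\R^d$. Scale them so that $h_y=\sum_iy_ih_i$ satisfies $\|h_y\|_s\le|y|$. The family
\[
\eta_y=E(a+h_y)\circ E(a)^{-1}
\]
is smooth in $y$, and $\partial_y\eta_y(x_*)|_{y=0}$ is invertible. By Lemma \ref{lemma_shift},
\[
v-v\circ\eta_y=\big(\Phi(a+h_y)-v\big)\circ\eta_y+O(|y|)\quad\text{in }H^s .
\]
Take $\chi,\chi_1\in C_c^\infty(S_T)$ with $\chi=1$ near $x_*$ and $\chi_1=1$ near $\supp\chi$. For $|y|\le\delta$ and small $\delta$ we have $\chi_1\circ\eta_y=1$ on $\supp\chi$, so
\[
\|\chi(v\circ\eta_y-v)\|_s\le C\|\chi_1(\Phi(a+h_y)-v)\|_s+C\delta=O(\mu(\delta)).
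\]
By \eqref{step_down} and Lemma \ref{lemma_class}(iii), $Dv$ belongs to $\Ns$ near $x_*$. Thus $Dv\in\Ns(S_T)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Take $S_0=S$ and $\mu(\delta)=\delta^\alpha$. Condition (b) is then the standard description by differences of the local space $B^{s+\alpha}_{2,\infty}$ if $\alpha<1$, and of $H^{s+1}_{\rm loc}$ if $\alpha=1$. This proves the H\"older and Lipschitz statements. For $\mu(\delta)=\delta$, the class $\Ns(S)$ consists of the functions that are locally in $H^s$. So by Lemma \ref{lemma_transport} it remains to show that G\^ateaux differentiability at $a$ is equivalent to $v\in H^{s+1}_{\rm loc}(S)$.

By \eqref{chain}, the derivative of $\Phi$ at $a$ in the direction $h$ always exists in $H^{s-1}$ and equals
\begin{equation}\label{derivative}
\big(d_aV(h)\big)\circ E(a)^{-1}-Dv\,X_ah .
\end{equation}
If it exists in $H^s_{\rm loc}$ for all $h$, then $Dv\,X_ah\in H^s_{\rm loc}$ for all $h$. By Lemma \ref{lemma_onto}, near each point of $S$ some $d$ of the $H^s$ fields $X_ah$ form a frame. Hence $Dv\in H^s_{\rm loc}$.

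Conversely, let $v\in H^{s+1}_{\rm loc}$ and $\eta_\tau=E(a+\tau h)\circ E(a)^{-1}$. Then
\[
\frac{\Phi(a+\tau h)-v}\tau\circ\eta_\tau=\frac{V(a+\tau h)-V(a)}\tau\circ E(a)^{-1}-\frac{v\circ\eta_\tau-v}\tau .
\]
By \eqref{ftc}, applied to cutoffs of $v$, the right-hand side converges in $H^s_{\rm loc}$ to \eqref{derivative} as $\tau\to0$. Since $\eta_\tau^{-1}\to\id$ in $\Ds^s$, the difference quotient of $\Phi$ has the same limit. This limit is a continuous linear function of $h$ with values in $H^s_{\rm loc}$, so $\Phi$ is G\^ateaux differentiable at $a$.
\end{proof}

\end{document}
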